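\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{{\bf n}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\bf\Large High Energy Behaviour of $D=6,8,10$ Supersymmetric Gauge Theories beyond the Ladder Approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The leading UV divergences of the planar four-point amplitude in $D=6,8,10$ maximally supersymmetric Yang--Mills theory are summed by integro-differential RG equations. So far these have been solved for ladder diagrams and otherwise treated numerically. We analyse the full equations without truncation. In $D=6$ we find the fixed angle asymptotics in closed form, up to one constant which we prove to be positive. All three partial amplitudes grow exponentially, and the two that were believed to decrease grow fastest. In $D=8$ and $10$ we prove that the series has a finite nonzero radius of convergence, bound this radius, and obtain the large order behaviour with an error term uniform in the kinematics. The sum is not meromorphic, because crossing adds logarithmic singularities to the Landau pole. In $D=10$ the lowest physical singularity at fixed angle is of this logarithmic type. In $D=8$ we prove that the solution is singular at finite physical energy, but do not locate its lowest singularity.
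\end{abstract}

\section{Introduction}

Maximally supersymmetric Yang--Mills (SYM) theories in $D=6,8,10$ are non-renormalizable, yet their leading divergences are fixed to all orders of perturbation theory (PT). For the planar four-point amplitude, the recurrence relations and the corresponding generalized RG equations were derived in \cite{BKKTV}. Their solutions were studied in \cite{BKTV,KBBTV} by means of ladder diagrams, Pad\'e approximants and a numerical scheme whose convergence was not established.

Kazakov, Bork, Borlakov, Tolkachev and Vlasenko \cite{KBBTV} concluded that the full solutions behave like the ladders. In $D=6$ the $(s,t)$ and $(s,u)$ partial amplitudes should decrease with energy and the $(t,u)$ amplitude should grow. In $D=8,10$ the amplitudes should have periodic sequences of poles. The method was later extended to other models \cite{K19,BK21,BK26}, with the high energy behaviour inferred from formal or numerical solutions. To our knowledge, the full SYM equations have not been analysed with control of the errors.

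Similar recurrences follow from unitarity and crossing in massless scalar theories, where Koschinski, Polyakov and Vladimirov \cite{KPV} wrote them in terms of partial waves. The obstacle to solving them is that crossing mixes all the waves. Exact solutions are known when this mixing is absent or degenerate, as in two dimensions \cite{LPSS}, and it has been argued that its effect on the S-wave is negligible in high orders (see Sec.~3 of \cite{PSSV}).

In this paper we keep the mixing and bound it. We borrow the partial wave form from \cite{KPV} and the idea of S-wave dominance from the discussion in \cite{PSSV}. The use of ellipses in the scattering angle goes back to Lehmann \cite{Leh}, and norm estimates for crossing and unitarity to Atkinson \cite{Atk}. The RG equations themselves are taken as given. All numerical constants below come from finite arithmetic that can be repeated by hand.

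In Sec.~2 we write the equations as integrals over a sphere and derive estimates on a crossing symmetric complex domain. In Sec.~3 we find the large order behaviour of the solutions, eqs.~(\ref{large6}) and (\ref{large}). In Sec.~4 we deduce the high energy behaviour, in particular eqs.~(\ref{st6}), (\ref{tu6}) and (\ref{log10}). Section 5 lists the results and what remains open.

\section{The structure of the RG equations}

\subsection{The equations}

Put $d=(D-4)/2$, $z=g^2/\epsilon$, $u=-s-t$, $\tau=-t/s$ and $\bar f(s,t)=f(t,s)$. Let $\Sigma(s,t,z)$ be the $s$-channel sum which solves the RG equation of \cite{KBBTV}. We work with
$$F=\pm(\Sigma+\bar\Sigma)=\sum_{n\ge1}F_n(s,t)z^n ,$$
where the sign is plus for $D=6$ and minus for $D=8,10$. This is the series called $\Sigma_{PT}$ in \cite{KBBTV}. Up to a monomial in $s,t,z$, it is the leading correction to the ratio of the amplitude to its tree value. Define
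\begin{align}
Kf&=\frac{2}{(d-1)!}\int dx_1dx_2\,(x_2x_3)^{d-1}f(s,x_1t-x_2s),\label{K}\\
Q(f,g)&=\sum_{p\ge0}\frac{(st)^p}{p!(p+d)!}\int_0^1\!dx\,[x(1-x)]^{p+d}\,(\partial_t^pf\,\partial_t^pg)(s,-sx),\label{Q}
\end{align}
where $x_i\ge0$ and $x_1+x_2+x_3=1$. The Feynman parameters of \cite{KBBTV} are $x=1-x_3$ and $y=x_2$. The RG equations read
\begin{align}
D=6:&\quad \partial_zF=s+t-\frac2zF+sKF+\overline{sKF},\label{rg6}\\
D=8,10:&\quad \partial_zF=F_1+W+\bar W,\qquad W=s^dKF+s^{d+2}Q(F,F).\label{rg}
\end{align}
For a single channel, $-\partial_z\Sigma$ equals $1/12+W$ in $D=8$ and $s/120+W$ in $D=10$. In these two cases $F_n$ is a symmetric homogeneous polynomial of degree $N=N_n=dn-2$. The first terms are as follows \cite{KBBTV}. In $D=8$,
\begin{equation}
F_1=\frac16,\quad F_2=\frac{s^2+t^2}{144},\quad F_3=\frac{15s^4-s^3t+s^2t^2-st^3+15t^4}{38880},\label{pt8}
\end{equation}
and in $D=10$,
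\begin{gather}
F_1=\frac{s+t}{120},\qquad F_2=\frac{4s^4+s^3t+st^3+4t^4}{302400},\nonumber\\
F_3=\frac{2095s^7+115s^6t+33s^5t^2-11s^4t^3+(s\leftrightarrow t)}{68584320000}.\label{pt10}
\end{gather}

\subsection{Partial waves}

Let $d\bn$ be the normalized measure on the unit sphere in $\mathbb R^{2d+3}$. Take $\bn_1=(1,0,\dots,0)$ and $\bn_2=(\cos\theta,\sin\theta,0,\dots,0)$ with $\cos\theta=1+2t/s$. Put $\tau_i=(1-\bn\cdot\bn_i)/2$ and $t_i=-s\tau_i$. Then
\begin{equation}
Q(f,g)=c\int d\bn\,f(s,t_1)g(s,t_2),\quad Kg=2c\int d\bn\,\frac{g(s,t_2)}{\tau_1},\quad c=\frac{d!}{(2d+1)!}.\label{sph}
\end{equation}

To prove this, set $s=1$, $f=e^{\alpha t}$ and $g=e^{\beta t}$. The variable $\tau_1$ has the density $[x(1-x)]^d/(c\,d!)$. Hence the first spherical expression in (\ref{sph}) equals $e^{-(\alpha+\beta)/2}J_d\big((\alpha+\beta)^2+4\alpha\beta t\big)$, where
$$J_d(v^2)=\frac1{d!}\int_0^1dx\,[x(1-x)]^de^{v(1/2-x)}.$$
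Integration by parts gives $J_d'=J_{d+1}/4$, so the Taylor expansion in $t$ is exactly (\ref{Q}). Derivatives in $\alpha$ and $\beta$ produce all polynomials. If instead we integrate over $0<\alpha<\infty$, we get $f=1/\tau$. The sum in (\ref{Q}) then becomes
$$\frac1{(d-1)!}\int_0^1dx\int_0^1dv\;x^{d-1}(1-x)^d(1-v)^{d-1}g\big(1,v(1-x)t-x\big)=\frac12Kg .$$
For polynomials, both identities extend to complex $s$ and $\theta$ by analyticity.

For a homogeneous polynomial $f$ of degree $N$, let $\av f=\int d\bn\,f(1,-\tau_1)$ be its S-wave and $Pf=f-\av fs^N$ the rest. We shall need the moments
$$m_k=\av{\tau^k}=\frac1{c\,(k+d+1)\cdots(k+2d+1)}.$$

Let $C_l(\cos\theta)$ be the zonal harmonics with $C_l(1)=1$. The number $1/\av{C_l^2}$ is the dimension of the space of harmonics of degree $l$, so it is at least $2d+3$ for $l\ge1$. The Funk--Hecke formula \cite{Mul} states that $Q(f,C_l)=c\av{fC_l}C_l$ at $s=1$. In particular $K$ is diagonal in $l$. Its eigenvalues can be read off from the highest power of $t$ in (\ref{K}):
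\begin{equation}
KC_l=\lambda\frac{l!\,(2d)!}{(l+2d)!}\,C_l,\qquad \lambda=\frac{2(d-1)!}{(2d)!}.\label{eig}
\end{equation}

\subsection{Estimates in $D=8$ and $D=10$}

We need a domain which is preserved by the integrals in both channels. Take
$$\Omega=\{(s,t)\in\mathbb C^2:\ |s|+|t|+|u|\le2\},\qquad \|f\|=\max_\Omega|f| .$$
This set is convex and symmetric in $s,t$. It contains the physical points $(1,-\tau)$, $0\le\tau\le1$, and $|s|,|t|\le1$ on it. Since $|t|+|u|=|s|\cosh({\rm Im}\,\theta)$, its section at fixed $s$ is a filled ellipse in $\cos\theta$ with foci $\pm1$. Now $\bn\cdot\bn_2=r\cos(\theta-\varphi)$ with $0\le r\le1$ and real $\varphi$. Therefore $(s,t)\in\Omega$ implies $(s,t_2)\in\Omega$, and (\ref{sph}) gives, for homogeneous polynomials,
\begin{equation}
\|Kf\|\le\lambda\|f\|,\qquad \|Q(f,g)\|\le c\,\av{|f|}\,\|g\|.\label{E1}
\end{equation}

To measure the waves with $l\ge1$, we use
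$$\nu(f)^2=\av{|Pf|^2},\qquad \sigma(f)^2=\sup_{\Omega,\ s\ne0}\int d\bn\,|Pf(s,t_2)|^2 .$$
Clearly $\nu\le\sigma$, and multiplication by $s$ increases neither $\sigma$ nor $\|\cdot\|$. The function $C_l(\bn\cdot\bn_2)$ is a spherical harmonic of degree $l$ in $\bn$ also for complex $\theta$. So different waves are orthogonal in the integral defining $\sigma$.

We have $\av{\tau^{-1}}=(2d+1)/d$ and $\av{\tau^{-2}}=2(2d+1)/(d-1)$. The Cauchy--Schwarz inequality in (\ref{sph}), with the mean subtracted from $1/\tau_1$, gives
\begin{equation}
\|KPf\|\le\kappa\lambda\,\sigma(f),\qquad \|Q(Pf,Pg)\|\le c\,\nu(f)\sigma(g),\label{E2}
\end{equation}
where $\kappa^2=(d+1)/[(d-1)(2d+1)]$. Bounding the eigenvalues for $l\ge1$ gives
\begin{equation}
\sigma(Kf)\le\frac{\lambda\,\sigma(f)}{2d+1},\qquad \sigma(Q(f,g))\le\frac{c\,\nu(f)\sigma(g)}{\sqrt{2d+3}}.\label{E3}
\end{equation}

The crossed channel always comes with a power of $t$, and this makes it small:
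\begin{equation}
|\av{t^kf}|\le m_k\|f\|,\quad \sigma(t^kf)\le\mu_k\|f\|,\quad \mu_k^2=\max\Big(m_{2k},\frac{k!}{(d+3/2)_k}\Big).\label{E4}
\end{equation}
Here $(a)_k$ is the rising factorial. The first bound is immediate. For the second, it suffices to show that $\int d\bn\,|t_2|^{2k}\le\mu_k^2$ on the boundary of $\Omega$. There $|s|=1-q^2$ with $q=\tanh({\rm Im}\,\theta/2)$. Remove ${\rm Re}\,\theta$ by a rotation and write $\bn=(1-2x,\,2\sqrt{x(1-x)}\cos\psi,\dots)$. Then
$$|t_2|=\big|x-q^2(1-x)-2iq\sqrt{x(1-x)}\cos\psi\big|=\big|x+q^2(1-x)e^{2i\psi}\big| .$$
The integral is thus convex in $q^2\in[0,1]$. At $q=0$ it equals $m_{2k}$. At $q^2=1$, the quantity $y=|t_2|^2$ is the sum of the squares of two components of $\bn$. Its density is proportional to $(1-y)^{d-1/2}$, and its $k$-th moment is $k!/(d+3/2)_k$. This proves (\ref{E4}).

Both $m_k$ and $\mu_k$ decrease with $k$, with $m_k=O(k^{-d-1})$ and $\mu_k=O(k^{-5/4})$. The constants are collected below, with the $\mu_k$ rounded upwards.
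\begin{center}
\begin{tabular}{c|ccccccccc}
$D$&$\lambda$&$c$&$\kappa^2$&$m_d$&$m_{d+2}$&$\mu_1$&$\mu_d$&$\mu_4$&$\mu_{d+2}$\\ \hline
8&1/12&1/60&3/5&2/7&5/42&0.535&0.357&0.207&0.207\\
10&1/180&1/840&2/7&1/6&7/99&0.528&0.222&0.161&0.122
\end{tabular}
\end{center}
For $n\ge4$ one has $\mu_N\le0.142$ in both cases, $m_N\le2/33$ in $D=8$, and $m_N\le1/68$ in $D=10$.

\section{Properties of the solutions}

\subsection{The case $D=6$}

Write
$$F_n=\frac{2p_n}{(n+2)!},\qquad p_n=\sum_{k=0}^np_{n,k}\,s^{n-k}(-t)^k,\qquad \omega_k=\frac2{(k+1)(k+2)} .$$
Equation (\ref{rg6}) says that $p_{n+1}=sKp_n+\overline{sKp_n}$ with $p_0=1$. Since $K\tau^k=\omega_k(1+\tau+\dots+\tau^k)$, we obtain
\begin{equation}
p_{n+1,i}=\sum_{k\ge i}\omega_k\,p_{n,k}-\sum_{k<i}\omega_{n-k}\,p_{n,k},\qquad p_{n,n-k}=(-1)^np_{n,k}.\label{rec6}
\end{equation}
For $n=1,\dots,6$ the coefficients with $k\le n/2$ are
\begin{gather*}
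(1),\quad \tfrac13(2,-2),\quad \tfrac19(5,-2),\quad \tfrac1{54}(25,-8,-2),\\
\tfrac1{810}(343,-57,-5),\quad \tfrac1{12150}(4667,-723,-381,-361).
\end{gather*}
The first four agree with \cite{KBBTV}.

Put $\alpha_n=p_{n,0}$, and call the coefficients with $1\le k\le n-1$ inner. The two outer coefficients contribute $((-1)^n-1)\omega_n\alpha_n$ to each inner coefficient of $p_{n+1}$, while
\begin{equation}
\alpha_{n+1}=(1+(-1)^n\omega_n)\alpha_n+\sum_{k=1}^{n-1}\omega_k\,p_{n,k}.\label{alpha}
\end{equation}

\medskip\noindent{\bf The outer coefficient has a positive limit}\smallskip

Let $b_n=\frac12\sum_{k=1}^{n-1}|p_{n,k}|$. By symmetry, the sum in (\ref{alpha}) has modulus at most $(\omega_1+\omega_{n-1})b_n$, which is at most $\frac8{21}b_n$ for $n\ge6$. An inner coefficient $p_{n,k}$ feeds the inner coefficients of $p_{n+1}$ with total weight $k\omega_k+(n-k)\omega_{n-k}$. The sequence $k\omega_k=\frac13,\frac13,\frac3{10},\frac4{15},\frac5{21},\dots$ does not increase, so this weight is at most $3/5$ for $n\ge6$ and $4/7$ for $n\ge7$.

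We claim that for $n\ge6$ one has $\alpha_n>0$, with $b_n\le\frac12\alpha_n$ for even $n$ and $b_n\le\frac38\alpha_n$ for odd $n$. This holds for $n=6$. If it holds for an even $n$, then
$$\alpha_{n+1}\ge\tfrac{17}{21}\alpha_n,\qquad b_{n+1}\le\tfrac3{10}\alpha_n\le\tfrac38\alpha_{n+1}.$$
If it holds for an odd $n\ge7$, then $\omega_n\le\frac1{36}$ and $n\omega_n\le\frac7{36}$ give
$$\alpha_{n+1}\ge\big(\tfrac{35}{36}-\tfrac17\big)\alpha_n=\tfrac{209}{252}\alpha_n,\qquad b_{n+1}\le\big(\tfrac3{14}+\tfrac7{36}\big)\alpha_n=\tfrac{103}{252}\alpha_n\le\tfrac12\alpha_{n+1}.$$
This proves the claim and shows that $\alpha_{n+1}\ge\frac45\alpha_n$.

Next let $\beta_n$ be the largest of $\frac12|p_{n,1}|$ and $|p_{n,k}|$, $2\le k\le n-2$. We use $\sum_{k=i}^{n-1}\omega_k=\frac2{i+1}-\frac2{n+1}$. For $n\ge6$, the inner terms in (\ref{rec6}) add up to at most
\begin{align*}
\big(\tfrac43-\tfrac2{n+1}+\omega_{n-1}\big)\beta_n&\le\tfrac43\beta_n&&(i=1,\,n),\\
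\big(\tfrac23+\tfrac2n-\tfrac4{n+1}+2\omega_{n-1}\big)\beta_n&\le\tfrac23\beta_n&&(2\le i\le n-1).
\end{align*}
Thus $\beta_{n+1}\le\frac23\beta_n+2\omega_n\alpha_n$, and so $\beta_{n+1}/\alpha_{n+1}\le\frac56\,\beta_n/\alpha_n+\frac52\omega_n$. It follows that $\beta_n/\alpha_n=O(n^{-2})$, and (\ref{alpha}) gives $\alpha_{n+1}/\alpha_n=1+O(n^{-2})$. The product of these positive ratios converges to a nonzero limit. Hence
\begin{equation}
C=\lim_{n\to\infty}\alpha_n\in(0,\infty),\qquad \max_{1\le k\le n-1}|p_{n,k}|=O(n^{-2}).\label{C}
\end{equation}

\medskip\noindent{\bf The alternating correction}\smallskip

Let $X_n$ be the bounded sequence with entries $n^2p_{n,k}$ for $1\le k<n$ and zero for $k\ge n$. Put $(TX)_i=\sum_{k\ge i}\omega_kX_k$ for $i\ge1$. By (\ref{rec6}) and (\ref{C}), for each fixed $i$,
$$X_{n+1,i}=(TX_n)_i+2C\big((-1)^n-1\big)+o(1).$$
The operator $T$ has norm $2/3$ with respect to $\max(\frac12|X_1|,\sup_{k\ge2}|X_k|)$. Without the $o(1)$ term, this recursion therefore has a bounded solution $\chi_i+(-1)^n\gamma_i$, determined by
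$$\chi-T\chi=-2C,\qquad \gamma+T\gamma=-2C .$$
The bounded sequence $\delta_i=\limsup_n|X_{n,i}-\chi_i-(-1)^n\gamma_i|$ satisfies $\delta\le T\delta$ by Fatou's lemma, so it vanishes.

The equation for $\gamma$ gives $\gamma_{i+1}=(1+\omega_i)\gamma_i$ and $\gamma_i\to-2C$. We extend the first relation to $i=0$ by putting $\gamma_0=\gamma_1/2$. Now
$$1+\omega_i=\frac{(i+a)(i+a^*)}{(i+1)(i+2)},\qquad a=\frac{3+\sqrt{-7}}2,$$
and $\prod_{i\ge0}(1+\omega_i)=|\Gamma(a)|^{-2}=\cosh(\pi\sqrt7/2)/(2\pi)$. Therefore
\begin{equation}
\Phi(\tau)\equiv\sum_{k\ge0}\gamma_k\tau^k=-\frac{4\pi C}{\cosh(\pi\sqrt7/2)}\;{}_2F_1(a,a^*;2;\tau).\label{Phi}
\end{equation}
By (\ref{alpha}), the alternating part of $n^2(\alpha_{n+1}-\alpha_n)$ has the coefficient $2C+(T\gamma)_1=-2\gamma_0$. Summing over $k$ by dominated convergence, we find for fixed $|\tau|<1$
\begin{equation}
p_{n+1}(1,-\tau)-p_n(1,-\tau)=\frac{(T\chi)_1-2(-1)^n\Phi(\tau)+o(1)}{(n+1)(n+2)}.\label{large6}
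\end{equation}
The ladder series has no such alternating term. We shall see that this term dominates at high energy.

\subsection{The cases $D=8$ and $D=10$}

Put $a_n=\av{F_n}$, $\nu_n=\nu(F_n)$ and $\sigma_n=\sigma(F_n)$. Below, $\sum'$ denotes the sum over $j+k=n-1$ with $j,k\ge1$. Since $K$ and $Q$ are diagonal in the partial waves, eq.~(\ref{rg}) gives for $n\ge2$
\begin{gather}
nF_n=w_n(s^N+t^N)+V_n+\bar V_n,\label{split}\\
w_n=\lambda a_{n-1}+c\sum\nolimits'a_ja_k,\qquad V_n=s^dKPF_{n-1}+s^{d+2}\sum\nolimits'Q(PF_j,PF_k).\nonumber
\end{gather}
Here $\av{V_n}=0$, so that
\begin{equation}
na_n=w_n+h_n,\qquad h_n=(-1)^Nm_Nw_n+\av{\bar V_n}.\label{h}
\end{equation}
Let $q_n=c\sum'\min(\nu_j\sigma_k,\sigma_j\nu_k)$. We apply (\ref{E3}) to $V_n$, and (\ref{E2}) and (\ref{E4}) to $\bar V_n$:
\begin{align}
|\av{\bar V_n}|&\le\kappa m_d\,\lambda\sigma_{n-1}+m_{d+2}\,q_n,\label{I1}\\
n\sigma_n&\le\mu_N|w_n|+\Big(\frac1{2d+1}+\kappa\mu_d\Big)\lambda\sigma_{n-1}+\Big(\frac1{\sqrt{2d+3}}+\mu_{d+2}\Big)q_n\nonumber\\
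&\le\mu_N|w_n|+0.48\,\lambda\sigma_{n-1}+0.6\,q_n.\label{I2}
\end{align}

\medskip\noindent{\bf Dominance of the S-wave}\smallskip

We prove by induction that
\begin{equation}
a_n>0\quad(n\ge1),\qquad \nu_1\le\tfrac25a_1,\qquad \sigma_n\le\tfrac25a_n\quad(n\ge2).\label{cone}
\end{equation}
For $n\le3$ we use (\ref{pt8}), (\ref{pt10}), $\sigma(s^N)=0$ and $\sigma(s^jt^k)\le\mu_k$:
\begin{center}
\begin{tabular}{c|cccccc}
$D$&$a_1$&$a_2$&$a_3$&$\nu_1/a_1$&$\sigma_2/a_2$&$\sigma_3/a_3$\\ \hline
8&1/6&1/112&71/155520&0&$<0.28$&$<0.27$\\
10&1/240&$1.2425\ldots\cdot10^{-5}$&$2.883\ldots\cdot10^{-8}$&1/3&$<0.38$&$<0.22$
\end{tabular}
\end{center}
For $n\ge4$, each pair $(j,k)$ contains an index greater than one. The induction hypothesis then gives $q_n\le\frac4{25}c\sum'a_ja_k$. From (\ref{h}) and (\ref{I1}), noting that $N$ is even in $D=8$, we get
\begin{equation}
A_-\lambda a_{n-1}+B_-c\sum\nolimits'a_ja_k\ \le\ na_n\ \le\ A_+\lambda a_{n-1}+B_+c\sum\nolimits'a_ja_k,\label{two}
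\end{equation}
where
$$(A_-,B_-,A_+,B_+)=\begin{cases}(0.91,\ 0.98,\ 1.15,\ 1.08),&D=8,\\ (0.949,\ 0.973,\ 1.051,\ 1.027),&D=10.\end{cases}$$
In particular $na_n\ge0.91w_n>0$. On the other hand, (\ref{I2}) gives $n\sigma_n\le(0.142+0.192)w_n<\frac25\cdot0.91w_n$. This proves (\ref{cone}). Checking $n=2,3$ from the table, we also have
\begin{equation}
0.9\,w_n\le na_n\le2w_n\qquad(n\ge2).\label{rough}
\end{equation}

\medskip\noindent{\bf The radius of convergence}\smallskip

Let $R$ be the radius of convergence of $f(x)=\sum a_nx^n$. For a trial value $\rho$ put $\hat a_n=c\,a_n\rho^{n+1}$. The two bounds in (\ref{two}) on $n\hat a_n$ become $A_\pm\lambda\rho\,\hat a_{n-1}+B_\pm\sum'\hat a_j\hat a_k$. Two terms of the sum contain $\hat a_1$, and $n-4$ do not.

By induction, $\hat a_n\le1/B_+$ for all $n\ge2$, provided this holds for $n=2,3$ and $A_+\lambda\rho+2B_+\hat a_1\le4$. In that case $R\ge\rho$. The same statement with $A_-,B_-$ and all inequalities reversed gives $R\le\rho$. The required numbers are:
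\begin{center}
\begin{tabular}{cc|ccc|l}
$D$&$\rho$&$\hat a_1$&$\hat a_2$&$\hat a_3$&\\ \hline
8&18&0.900&0.868&0.799&$A_+\lambda\rho+2B_+\hat a_1<3.67$\\
10&400&0.794&0.947&0.879&$A_+\lambda\rho+2B_+\hat a_1<3.97$\\
10&430&0.917&1.176&1.173&$A_-\lambda\rho+2B_-\hat a_1>4.05$\\
8&20&1.111&1.190&1.217&$A_-\lambda\rho+2B_-(\hat a_1+\hat a_2)>6.02$
\end{tabular}
\end{center}
The last row uses a variant of the argument. If $\hat a_j\ge e_0\equiv1/B_-$ for all $j<n$, then $\hat a_j\hat a_k\ge e_0(\hat a_j+\hat a_k-e_0)$. Consequently
$$n\hat a_n\ge e_0\,[A_-\lambda\rho+2B_-(\hat a_1+\hat a_2)+n-6]\ge ne_0 .$$
We conclude that
\begin{equation}
18\le R\le20\quad(D=8),\qquad 400\le R\le430\quad(D=10).\label{R}
\end{equation}

\medskip\noindent{\bf The higher waves stay bounded}\smallskip

By (\ref{rough}), the partial sums $f_M$ of $f$ obey $f_M'\le a_1+2(\lambda f_M+cf_M^2)$ for $x\ge0$. If $f(R)$ were finite, they would be bounded uniformly in $M$ slightly beyond $R$, which is impossible. So $f(x)\to\infty$ as $x\uparrow R$. Also $f'\ge0.9\,cf^2$, and integration from $x$ to $R$ gives
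$$c\,f(x)\le\frac1{0.9\,(R-x)}.$$

Since $\sum w_nx^{n-1}=\lambda f+cf^2$, the choice $x=R(1-1/M)$ shows that $\sum_{n\le M}w_nR^n=O(M^2)$. Hence both $\sum\mu_Nw_nR^n/n$ and $\sum m_Nw_nR^n$ converge. By (\ref{I2}), the function $S(x)=\sum\sigma_nx^n$ satisfies
$$S'\le S_0+(\lambda+0.6\,cS)S,\qquad S_0=\sigma_1+\sum_{n\ge2}\mu_Nw_nx^{n-1},$$
and $S_0$ is integrable on $(0,R)$. By (\ref{cone}), the factor in parentheses is at most ${\rm const}+0.27/(R-x)$. Gronwall's inequality gives $S=O((R-x)^{-0.27})$. That factor is therefore integrable, and a second application shows that $S$ is bounded. With (\ref{E2}) and (\ref{h}) we obtain
\begin{equation}
\sum\|V_n\|R^n<\infty,\qquad \sum|h_n|R^n<\infty.\label{l1}
\end{equation}

\medskip\noindent{\bf The pole}\smallskip

Let $\mathcal W$ be the algebra of power series that converge absolutely on $|x|\le R$. Equation (\ref{h}) is the Riccati equation
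\begin{equation}
f'=h+\lambda f+cf^2,\qquad h=a_1+\sum_{n\ge2}h_nx^{n-1}\in\mathcal W.\label{ric}
\end{equation}
The function $y=\exp(-c\int_0^xf)$ solves $y''=\lambda y'-chy$. Comparison with the linear equation whose coefficients are the moduli of these shows that $y,y',y''\in\mathcal W$. There are no zeros of $y$ in $|x|<R$. A zero $x_0$ on the circle is simple, by uniqueness for the linear equation, and near it $f=1/[c(x_0-x)]+O(1)$. Since $f(x)\to\infty$ as $x\uparrow R$, we have $y(R)=0$.

Suppose that $Re^{i\varphi}$, $0<|\varphi|\le\pi$, is another zero. Then $f(r)-{\rm Re}\,e^{i\varphi}f(re^{i\varphi})$ is bounded as $r\uparrow R$, that is,
$$\sum a_nR^n\,[1-\cos(n+1)\varphi]<\infty .$$
Two consecutive brackets add up to at least $2-2\cos(\varphi/2)>0$, and $a_{n+1}\ge0.9\lambda a_n/(n+1)$. Hence $\sum a_nR^n/(n+1)<\infty$, which contradicts $y(R)=0$.

Thus $\tilde y=y/(R-x)$ has no zero in the closed disc. Its coefficients are $\tilde y_n=-R^{-n-1}\sum_{k>n}y_kR^k$, so $\tilde y,\tilde y'\in\mathcal W$. By Wiener's lemma, an element of $\mathcal W$ without zeros in the closed disc is invertible in $\mathcal W$ \cite{Rud}. Therefore
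\begin{equation}
f(x)=\frac1{c(R-x)}+\phi(x),\qquad \phi=-\frac{\tilde y'}{c\,\tilde y}\in\mathcal W.\label{pole}
\end{equation}

\medskip\noindent{\bf The remainder}\smallskip

In this step only, we absorb $R^n$ into all quantities of order $n$. This multiplies $K,Q,\lambda,c$ by $R$, and we write $\lambda'=\lambda R$, $c'=cR$. By (\ref{h}), (\ref{l1}) and (\ref{pole}), $w_n/n\to1/c'$.

Write $PF_n=(w_n/n)Pt^N+Y_n$, with $w_1=0$. For $n\ge2$ we have $\|Y_n\|\le3\|V_n\|/n$, so $\sum\|Y_n\|<\infty$. Also $\av{|Pt^N|}\le2m_N$. On $\Omega$ one has $|x_1t-x_2s|\le1-x_3$, so (\ref{K}) gives $\|Kt^N\|=O(n^{-d})$. We now apply (\ref{E1}), putting the higher power into the first argument of $Q(Pt^{N_j},Pt^{N_k})$:
$$\|V_n\|\le{\rm const}\Big[n^{-d}+\|Y_{n-1}\|+\sum\nolimits'\big(j^{-d-1}+\|Y_j\|\big)\|Y_k\|\Big].$$
Let $M_n=\max_{k<n}k^{d+1}\|Y_k\|$. Splitting the sum at $k=n/2$ gives $n^{d+1}\|Y_n\|\le{\rm const}\,(1+M_n/n)$. So $M_n$ is bounded, and
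\begin{equation}
\|V_n\|=O(n^{-d}),\qquad \|PF_n-(w_n/n)t^N\|=O(n^{-d-1}).\label{unif}
\end{equation}

At a fixed angle, $0<\tau<1$, one has the better bounds
\begin{equation}
V_n(1,-\tau)=O(n^{-d-1}),\qquad \bar V_n(1,-\tau)=O(n^{-2d}).\label{ptw}
\end{equation}
For the first, (\ref{unif}) allows us to replace each $PF_k$ by a bounded multiple of $t^{N_k}$. The inequality $x_1\tau+x_2\le1-(1-\tau)(1-x_2)$ gives $Kt^N=O(n^{-d-1})$. Since $\bn_1\ne\bn_2$, we have $\min(\tau_1,\tau_2)\le\zeta<1$ on the whole sphere. Hence $|Q(t^{N_j},t^{N_k})|\le c'(\zeta^{N_j}m_{N_k}+\zeta^{N_k}m_{N_j})$, and the sum of these terms is $O(n^{-d-1})$.

For the second bound, the channel variable has modulus $\tau<1$, and the norms $\|PF_k\|$ are bounded. By (\ref{sph}) and homogeneity, each quadratic term is $O(\tau^{\max(N_j,N_k)})$. In the linear term, convexity places the argument in $[1-(1-\tau)(1-x_1)]\,\Omega$. The density of $x_1$ is proportional to $(1-x_1)^{2d-1}$, which gives $O(n^{-2d})$.

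By (\ref{unif}), (\ref{ptw}) and dominated convergence, $\av{\bar V_n}=o(n^{-d})$. Then (\ref{h}) yields
$$h_n=(-1)^{dn}\,\eta\,n^{-d}(1+o(1)),\qquad \eta=\frac1{c^2R\,d^{d+1}}.$$
Substitution of (\ref{pole}) into (\ref{ric}) gives
$$\phi'=h+\lambda'\phi+c'\phi^2+\frac{2\phi+\lambda'/c'}{1-x}.$$
The last numerator vanishes at $x=1$, since $\phi$ is bounded. Let $U_n=\sum_{k\ge n}\phi_k$, and let $r_n$ be the coefficient of $x^{n-1}$ in $\lambda'\phi+c'\phi^2$. Then $n\phi_n=h_n+r_n-2U_n$. Using $\phi_n=U_n-U_{n+1}$ and $U_n\to0$, we solve this as
$$U_n=n(n+1)\sum_{k\ge n}\frac{h_k+r_k}{k(k+1)(k+2)} .$$

If $\phi_n=O(n^{-p})$ with $0\le p\le d$, then $r_n$ and $U_n$ are $O(n^{-p})$, and so $\phi_n=O(n^{-p-1})$. Starting from $p=0$, we reach $r_n=O(n^{-d-1})$. For $d=2$ it follows that $U_n\sim\eta/(4n^2)$ with $\eta=450/R$. For $d=3$ the leading term of $h_k$ alternates, and $U_n=o(n^{-3})$. Finally,
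$$\frac{w_n}n=a_n-\frac{h_n}n=\frac1{c'}+\frac{r_n-2U_n}n .$$

\medskip\noindent{\bf The result}\smallskip

We insert this into (\ref{split}) and restore the original normalization:
\begin{equation}
F_n(s,t)=\frac1{R^n}\left[\frac{s^{dn-2}+t^{dn-2}}{cR}+E_n(s,t)\right],\qquad \|E_n\|=O(n^{-d-1}).\label{large}
\end{equation}
Here $1/c=60$ or $840$, and $R$ obeys (\ref{R}). At fixed $0<\tau<1$,
\begin{equation}
E_n(1,-\tau)\sim-\frac{225}{R\,n^3}\quad(D=8),\qquad E_n(1,-\tau)=o(n^{-4})\quad(D=10).\label{En}
\end{equation}
The sum of all the leading divergences is therefore
\begin{equation}
F=\frac1{cR}\left[\frac{zs^{d-2}}{R-zs^d}+\frac{zt^{d-2}}{R-zt^d}\right]+E,\qquad E=\sum_{n\ge1}E_n\,(z/R)^n.\label{sum}
\end{equation}
The function $E$ and its first $d-1$ derivatives in $z$ are continuous for $(s,t)\in\Omega$, $|z|\le R$.

In $D=8$ the first ladder pole lies at $zs^2=8\sqrt{15}\arctan\sqrt{3/5}=20.4\ldots$ \cite{KBBTV}. By (\ref{R}), the pole of the full solution does not coincide with it. Moreover, at $s=1$ and $0<\tau<1$, eq.~(\ref{En}) gives
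\begin{equation}
\partial_z^2E\sim-\frac{225}{R^3}\log\frac1{R-z},\qquad z\uparrow R.\label{log8}
\end{equation}
A logarithmic singularity thus sits on top of the pole, and $F$ has no meromorphic continuation through this point.

\section{High energy behaviour}

As in \cite{KBBTV}, the leading logarithms are obtained by setting $z=-g^2\log(s/\mu^2)$. We take $s>0$ and $t,u<0$ with fixed $0<\tau<1$. The energy then enters through $\xi=-zs^d>0$.

\bigskip\noindent{\bf D=6}\smallskip

By (\ref{C}), $F$ is an entire function of $z$. Let $G(\xi)=\sum_np_n(1,-\tau)(-\xi)^n/n!$, so that $(\xi^2F)''=2(G-1)$. From (\ref{large6}),
$$G'+G=-\sum_n(p_{n+1}-p_n)\frac{(-\xi)^n}{n!}=\big(2\Phi(\tau)+o(1)\big)\frac{e^\xi}{\xi^2}.$$
Indeed, the non-alternating term of (\ref{large6}) sums to a bounded function, and the remainder contributes $o(e^\xi/\xi^2)$. Integration gives $G\sim\Phi e^\xi/\xi^2$, and hence, as $\xi\to\infty$,
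\begin{equation}
F(s,t)\sim-\frac{8\pi C}{\cosh(\pi\sqrt7/2)}\;{}_2F_1\Big(\frac{3+i\sqrt7}2,\frac{3-i\sqrt7}2;2;\tau\Big)\,\frac{e^{\xi}}{\xi^4}.\label{st6}
\end{equation}
The hypergeometric series has positive terms and $C>0$, so the coefficient is nonzero at every angle. The amplitude $F(s,u)$ follows by $\tau\to1-\tau$.

For the third ordering, (\ref{C}) gives $p_n(t,u)=(C+o(1))(t^n+u^n)$. Since $zt$ and $zu$ are positive, the series has no cancellations at large order, and
\begin{equation}
F(t,u)\sim\frac{2C}{\xi^2}\left[\frac{e^{\tau\xi}}{\tau^2}+\frac{e^{(1-\tau)\xi}}{(1-\tau)^2}\right].\label{tu6}
\end{equation}

Equation (\ref{tu6}) confirms the growth of the $(t,u)$ amplitude found in \cite{KBBTV}. Equation (\ref{st6}) reverses the conclusion for the other two. The decreasing exponential $e^{z(s+t)}$ of \cite{KBBTV} does not govern $F(s,t)$, and neither do the ladder exponentials $e^{zs}$ and $e^{zt}$. The dominant one is $e^{-zs}$. It arises because the $s$-channel loop integrates the $t$-channel ladder up to the backward point $t=-s$.

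\bigskip\noindent{\bf D=8}\smallskip

By (\ref{sum}), all three partial amplitudes are analytic for $\xi<R$ and finite at $\xi=R$. For $z<0$ the poles in (\ref{sum}) lie at imaginary values of the invariants. We now show that they nevertheless force a singularity at real ones.

Fix $z<0$ and consider the $(t,u)$ amplitude, which is holomorphic for $|t|+|u|<\sqrt{R/|z|}$. Its $t$-channel quadratic term is
$$Q(F,F)(t,u)=\sum_pH_p(t)\,(tu)^p,$$
$$H_p(t)=\int_0^1dx\,\frac{[x(1-x)]^{p+2}}{p!(p+2)!}\,\big[(\partial_u^pF)(t,-tx)\big]^2 .$$
For real $t$ we have $H_p\ge0$. By Cauchy's estimates, the subharmonic functions $p^{-1}\log|H_p(t)|$ are bounded above by a common constant $M$ near $t=0$. Let $\psi(t)$ be their upper limit as $p\to\infty$. At $t=0$ only $p=2n-2$ contributes, and (\ref{large}) gives
$$H_p(0)=\frac{p!\,(p+2)!}{(2p+5)!}\,z^{2n}F_n(0,1)^2,\qquad \psi(0)=\log\frac{|z|}{4R}.$$

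Take any $X>4R$, and suppose that $\psi\le\log(|z|/X)$ on some small interval $(-\delta,0)$. In the disc $|t|<\delta$ slit along this interval, a subharmonic function is at most the average of its boundary values with respect to harmonic measure \cite{Ran}. Fatou's lemma then gives
$$\psi(t)\le\varpi(t)\log(|z|/X)+(1-\varpi(t))M,$$
where the harmonic measure $\varpi(t)$ of the slit tends to $1$ as $t\to0$. The mean value inequality on shrinking circles, again with Fatou's lemma, yields $\psi(0)\le\log(|z|/X)$. This is a contradiction.

So there are arbitrarily small $t<0$ for which the series in $tu$ has radius of convergence less than $X/|z|$. By Pringsheim's theorem, a series with nonnegative coefficients is singular at the positive point of its circle of convergence \cite{FS}. This point has $u<0$ and is physical.

If both $\Sigma(t,u,z)$ and $\Sigma(u,t,z)$ were analytic along the real segment from $u=0$ to this point, so would be $\partial_z\Sigma$ and $KF$. The single channel RG equation would then make $Q(F,F)$ analytic there as well. Hence, for every $X>4R$, the solution $\Sigma$ has singularities in the physical region with
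\begin{equation}
\tau(1-\tau)\,\xi=|z|\,tu<X.\label{sing8}
\end{equation}
This is a statement about the channel sums. It does not exclude a cancellation between the two of them in $F$.

\bigskip\noindent{\bf D=10}\smallskip

Again all three amplitudes are analytic for $\xi<R$ and finite at $\xi=R$ when $0<\tau<1$. Now $zt^3>0$, so the $t$-channel pole reaches the backward point $\tau=1$ at $\xi=R$. Set $s=1$, let a prime denote $\partial_\xi$, and put $L=\log[1/(R-\xi)]$. By (\ref{sum}),
$$F=\Pi+Z,\qquad \Pi=\frac{\xi\tau}{cR(R-\xi\tau^3)},\qquad \partial_\xi^k\Pi=\frac{k!\,\tau^{3k-2}}{c(R-\xi\tau^3)^{k+1}}\quad(k\ge1).$$
By (\ref{large}) and (\ref{En}), $Z$, $Z'$ and $Z''$ are continuous up to $\xi=R$ for $0\le\tau\le1$. The derivative $Z'''$ is $O(L)$ uniformly in $\tau$, and $o(L)$ for each $0<\tau<1$.

We differentiate (\ref{rg}) three times at fixed angle. By (\ref{ptw}), $\bar W'''$ is bounded. By (\ref{sph}),
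$$W'''=2Q(\tau^{-1}+F,\Pi''')+2Q(\tau^{-1}+F,Z''')+6Q(F',F'').$$
In each integral over the sphere, the first factor can become singular only at $\bn=\pm\bn_1$, and the second only at $\bn=-\bn_2$. These points are distinct. With the weight $140\,\tau^3(1-\tau)^3$, the functions $\tau^{-1}$, $F$, $F'$ and $F''$ have integrable majorants. So the third term is bounded, and the second is $o(L)$ by dominated convergence.

In the first term, $\Pi'''$ is nonnegative and bounded away from $\bn=-\bn_2$. Its total mass is
$$\av{\Pi'''}=\frac{840}c\int_0^1\frac{x^{10}(1-x)^3\,dx}{(R-\xi x^3)^4}\sim\frac{840\,L}{c\,(3R)^4}.$$
Thus $\Pi'''/L$ tends to a point mass at $\bn=-\bn_2$, where $\tau_1=1-\tau$. Since $\partial_\xi=-\partial_z$, we obtain as $\xi\uparrow R$
\begin{equation}
\partial_\xi^4F(1,-\tau)=-\frac{560}{27R^4}\,\big[\mathcal A(1-\tau)+o(1)\big]\log\frac1{R-\xi},\label{log10}
\end{equation}
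where
$$\mathcal A(\tau)=\frac1\tau+F(1,-\tau)\big|_{\xi=R}=\frac1\tau+\frac{\tau}{cR(1-\tau^3)}+O(1).$$

The continuous function $\mathcal A$ tends to $+\infty$ at both ends of $(0,1)$. The coefficient in (\ref{log10}) is therefore nonzero at least on two intervals of angles, adjacent to the forward and backward directions. Wherever it is nonzero, the first singularity of the $(s,t)$ amplitude is logarithmic and lies at the angle independent point $\xi=R$. The same holds for the $(s,u)$ amplitude. The ladder solution, being meromorphic, has no such singularity.

\section{Conclusion}

We have studied the full RG equations for the leading divergences, with all diagrams and all partial waves included. The results are the following.

1) In $D=6$ the fixed angle asymptotics of all three partial amplitudes are given by (\ref{st6}) and (\ref{tu6}). They contain a single positive constant $C$, the limit of the rational sequence $\alpha_n$. The $(s,t)$ and $(s,u)$ amplitudes grow in modulus as $e^\xi/\xi^4$, faster than the $(t,u)$ amplitude. This corrects the conclusion of \cite{KBBTV} that they decrease.

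2) In $D=8$ and $10$ the PT series has a finite nonzero radius of convergence, bounded in (\ref{R}). Its large order behaviour is (\ref{large}), and its sum has the form (\ref{sum}). The pole at $zs^d=R$ is a pure S-wave, and at $s=1$ its residue in $z$ is exactly $-60$ in $D=8$ and $-840$ in $D=10$. In $D=8$ it lies strictly below the ladder pole.

3) In neither dimension is the sum meromorphic, as (\ref{log8}) and (\ref{log10}) show. The description of the singularities as periodic poles alone is a feature of the ladder approximation.

4) In $D=10$ the physical amplitudes are analytic for $g^2s^3\log(s/\mu^2)<R$, where $400\le R\le430$. At the end of this range a logarithmic singularity appears at fixed angle.

5) In $D=8$ the solution of the RG equation is singular at finite physical energy, within the range (\ref{sing8}).

We have not found $C$ or $R$ in closed form, and we have not determined whether further poles exist beyond the first singularity. In $D=8$ the behaviour of the total amplitude at a generic angle for $\xi>R$ also remains open. All the statements concern the leading logarithmic approximation.

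\end{document}
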